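# Rigidity for smooth affine henselian pairs from Hensel's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Druzhinin proved that torsion, homotopy invariant, stable framed presheaves over a field take the same value on a smooth affine scheme $Z$ and on the henselization $X^h_Z$ of a smooth affine scheme along it. We give a short proof. It uses no étale cohomology, Picard groups or general position arguments. The main step applies Hensel's lemma to a system of equations whose linearization is division with remainder. The proof works over any noetherian base ring.

## 1. Introduction

### 1.1 Definitions

Smooth schemes are separated and of finite type over a noetherian base ring. We write $V(f)$ for the zero scheme of $f$ and $C_f$ for its non-vanishing locus in $C$. The parameter of a homotopy is always $\lambda$.

A *framed correspondence* of level $n$ from $X$ to $Y$ [V, GP] is an $X$-scheme $W$ together with:

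- *coordinates*, that is, an étale $X$-morphism $W\to\mathbb A^n_X$;
- *equations* $\varphi_1,\dots,\varphi_n\in\mathcal O(W)$, whose common zero scheme (the *support*) is finite over $X$ and is embedded in $\mathbb A^n_X$ by the coordinates;
- a *map* $W\to Y$.

Pulling back along an étale map $W'\to W$ that is an isomorphism over the support does not change the correspondence. Morphisms of schemes are correspondences of level $0$. A composite $\theta'\circ\theta$ lives on $W\times_YW'$, with the coordinates and equations of $\theta$ listed first.

If $q\in\mathcal O(X)[z]$ has invertible leading coefficient, let $[q]$ be the correspondence from $X$ to $X$ given by $\mathbb A^1_X$, the coordinate $z$, the equation $q$ and the projection. Put
$$\langle a\rangle=[az],\qquad \sigma=\langle1\rangle,\qquad l_\varepsilon=\sum_{i=0}^{l-1}\langle(-1)^i\rangle .$$

A *framed presheaf* $F$ is a contravariant functor from smooth schemes and framed correspondences to abelian groups. We consider four conditions.

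- **(F1) Linearity.** If the support of $\theta$ is a disjoint union of two closed parts, then $\theta^*=\theta_1^*+\theta_2^*$. Here $\theta_i$ is obtained by deleting the other part from $W$.
- **(F2) Homotopy invariance.** $F(X)\to F(X\times\mathbb A^1)$ is bijective.
- **(F3) Stability.** $\sigma^*$ is bijective.
- **(F4) Torsion.** $l_\varepsilon^*=0$.

As usual, $F(X^h_Z)$ means the colimit of $F$ over the affine étale neighbourhoods of $Z$ in $X$.

### 1.2 Results

**Theorem A.** *Let $Z\subset X$ be a closed immersion of smooth affine schemes over a noetherian ring $k$, and let $l\ge1$ be invertible on $Z$. For every framed presheaf $F$ over $k$ satisfying (F1)–(F4), the restriction $F(X^h_Z)\to F(Z)$ is an isomorphism.*

**Corollary.** *Let $k$ be any field. The same conclusion holds for:*

1. *every additive functor $\mathbf{SH}(k)^{\mathrm{op}}\to\mathrm{Ab}$ killed by an element $\phi\in[\mathbb S,\mathbb S]_{\mathbf{SH}(k)}$ whose rank is invertible in $k$;*
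2. *every framed presheaf that satisfies (F1)–(F3) and is killed by an integer invertible in $k$.*

Both follow from the next statement.

**Theorem B.** *Let $(A,I)$ be a henselian pair with $A$ noetherian and $l\in A^\times$. Put $U=\operatorname{Spec}A$, and let $F$ be a framed presheaf over $A$ satisfying (F1)–(F4). If two sections $s,s'$ of a smooth affine $U$-scheme $Y$ agree modulo $I$, then $s^*=s'^*\colon F(Y)\to F(U)$.*

### 1.3 Previous work

Rigidity for $K$-theory is due to Suslin [Su], Gillet–Thomason [GT] and Gabber [G1]. For henselian local rings of smooth varieties, it was extended to presheaves with transfers by Suslin–Voevodsky [SV], to a class of representable theories by Hornbostel–Yagunov [HY], and to framed presheaves by Ananyevskiy–Druzhinin [AD].

Theorem A over a field and the Corollary are the main results of Druzhinin [D]. I know of no other proof of them. Later related results need additional structure: [EHIK, Cor. 3.3.12] concerns cdh sheaves, and [BØ, Prop. 3.1] concerns cellular spectra over local schemes.

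The proof in [D] has four main steps.

1. It constructs, by choosing hypersurface sections, a framed relative curve with a "fine compactification". In particular, the boundary must be finite over the base.
2. It extracts an $l$-th root of a line bundle on this compactification. This uses the Kummer sequence, proper base change in étale cohomology, and the affine analogue of proper base change [G2].
3. It converts the root into a framed homotopy through a series of auxiliary sections with prescribed restrictions.
4. It compares the framings at the two ends of the homotopy.

Even the local case in [AD] uses fine compactifications and rigidity for étale cohomology.

### 1.4 What is new

Lemma 2 below replaces steps 2 and 3. It produces the required homotopy directly from Hensel's lemma. Lemma 1 replaces step 1 and starts from an arbitrary projective closure. Step 4 disappears, because evaluating on constant classes shows that the leftover unit acts trivially.

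The statements also become more general. Theorem A holds over any noetherian ring, whereas the construction in [D] needs a base field. Theorem B has no compactifiability hypothesis. Since $Z$ must be smooth over $k$, Theorem A does not compare a mixed characteristic local ring with its residue field.

Several ideas are borrowed. The strategy of making $s-s'$ divisible up to homotopy on a curve is that of [Su, G1, SV], and the shape of our homotopy is as in [AD]. The stabilization of $H^1$ in Lemma 1 is the classical device from the proof of the Nakai–Moishezon criterion [Ha, V.1.10]; compare also the contractions in [BLR, §6.7]. Lemma 3 is a variant of standard framed homotopies [AD, §3], and we prove it in full.

Theorems A and B rely only on finiteness of coherent cohomology and on basic facts about étale maps, henselization and limits. Part 1 of the Corollary uses the same two facts about $\mathbf{SH}(k)$ as [D]. They are stated in §5.

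## 2. Two algebraic lemmas

In §§2–4, we keep $A,I,U,l,F$ as in Theorem B. We use the defining properties of a henselian pair [St, Tag 09XI] in the following forms.

- **(H1)** The ideal $I$ lies in the Jacobson radical of $A$. Hence $1+IR\subset R^\times$ for every finite $A$-algebra $R$.
- **(H2)** If an affine $U$-scheme is étale along an $A/I$-point, that point lifts uniquely to an $A$-point. In particular, this applies to a solution modulo $I$ of a square polynomial system with invertible Jacobian.

**Lemma 1.** *Let $C=\operatorname{Spec}B$ be of finite type over $A$, and let $x\in B$ be a non-zero-divisor with $B/xB=A$. Then there are $d\ge1$ and $u\in1+xB$ such that $x^d/u\colon C_u\to\mathbb A^1_U$ is finite.*

*Proof.* Let $\overline C$ be any projective closure of $C$ over $A$, and let $\mathcal J$ be the ideal sheaf of $\overline C\setminus C$. The section $D=V(x)\subset C$ is closed in $\overline C$, so it is an effective Cartier divisor there. For $d\ge1$ we have an exact sequence
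$$0\to\mathcal J((d-1)D)\to\mathcal J(dD)\to\mathcal O_D\to0,$$
where the last map is $\gamma\mapsto(x^d\gamma)|_D$. Since $D$ is affine, the maps
$$H^1(\overline C,\mathcal J)\to H^1(\overline C,\mathcal J(D))\to H^1(\overline C,\mathcal J(2D))\to\cdots$$
are surjective. The first term is a noetherian $A$-module [Ha, III.5.2], so these maps are eventually bijective. Hence, for some $d\geq 1$, the section $1$ of $\mathcal O_D$ lifts to $\gamma\in H^0(\overline C,\mathcal J(dD))$. Put $u=x^d\gamma|_C\in1+xB$.

The sections $1$ and $\gamma$ of $\mathcal O(dD)$ have no common zero. They therefore define a proper morphism $1/\gamma\colon\overline C\to\mathbb P^1_U$. The preimage of $\mathbb A^1_U$ is the non-vanishing locus of $\gamma$, which is $C_u$ because $\gamma$ vanishes outside $C$. So $x^d/u\colon C_u\to\mathbb A^1_U$ is proper and affine, hence finite. ∎

The next lemma is a form of Weierstrass preparation up to $l$-th powers.

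**Lemma 2.** *Let $B$ be a finite $A[T]$-algebra, $e\in B$ and $t\in I$. There are an even integer $n>0$ and elements $a,b,c\in IB$ such that, with $p=(T-1)^n$,*
$$(T-te)(p+a)^l=(1+c)(Tp^l+b),\tag{1}$$
*and $B[\lambda]/(Tp^l+\lambda b)$ is finite over $A[\lambda]$.*

*Proof.* Choose a monic $Q\in A[T][y]$ of positive degree with $Q(e)=0$. Then $B$ is finite over $A[T][y]/(Q)$ via $y\mapsto e$, and a solution in that ring gives one in $B$. So we may assume that $B$ is free over $A[T]$, with basis $\beta_1,\dots,\beta_r$.

Let $B_j$ be the free $A$-module spanned by the $T^i\beta_\nu$ with $0\le i<j$. For monic $q\in A[T]$ of degree $d$, division with remainder gives
$$B_{d+j}=B_d\oplus qB_j.\tag{2}$$
Choose an even $n>0$ such that all products $\beta_\mu\beta_\nu$ lie in $B_n$. Then
$$B_i\beta_\nu\subset B_{i+n},\qquad B_iB_j\subset B_{i+j+n}.$$

Put $m=nl+1=\deg(Tp^l)$. For $(a,b,c)\in B_n\times B_{m-n}\times B_M$, set
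$$\Phi(a,b,c)=(1+c)(Tp^l+b)-(T-te)(p+a)^l .$$
The terms involving $c$ lie in $B_{m+M}$. The other terms have degree bounded independently of $M$. These bounds also hold when the coefficients of $a,b,c$ are indeterminates. So for large $M$ we get a polynomial map
$$\Phi\colon B_n\times B_{m-n}\times B_M\longrightarrow B_{m+M}$$
between free $A$-modules of the same rank $r(m+M)$.

Modulo $I$, we have $\Phi(0)=0$, and the differential at $0$ is
$$(a,b,c)\longmapsto b+Tp^{\,l-1}(-la+pc).$$
This is bijective, because $l$ is a unit and two applications of (2) give
$$B_{m+M}=B_{m-n}\oplus Tp^{\,l-1}\,(B_n\oplus pB_M).$$
By (H2), $\Phi$ has a zero congruent to $0$ modulo $I$. This proves (1).

Modulo $Tp^l+\lambda b$ we have
$$T^m\beta_\nu\equiv(T^m-Tp^l)\beta_\nu-\lambda b\beta_\nu\in B_m[\lambda].$$
Thus the image of $B_m[\lambda]$ in the quotient is stable under $T$. It contains every $\beta_\nu$, so it is the whole quotient. This proves finiteness. ∎

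## 3. Transfers on a curve

Let $C$ be an affine $U$-scheme with an étale map $x\colon C\to\mathbb A^1_U$. Fix a closed immersion $y\colon C\to\mathbb A^N_U$, and let $w$ denote the coordinates of $\mathbb A^N$.

Suppose that $W\subset C$ is open and that $g\in\mathcal O(W)$ has $V(g)$ finite over $U$. Define a framed correspondence $\tau(W,g)$ from $U$ to $C$ by
$$W\times\mathbb A^N,\qquad\text{coordinates }(x,\,w+y),\qquad\text{equations }(g,\,w),$$
with the projection as its map to $C$. The support is $V(g)\times0$. It is embedded by the coordinates because $V(g)$, being finite over $U$, is closed in $C$.

The same formula applies to a family $g_\lambda$ whose zero scheme is finite over $\mathbb A^1_U$, and then gives a homotopy. By (F2), homotopic correspondences act equally on $F$.

**Lemma 3.** *Let $u$ be a unit on $W$.*

*(a) If $h\in\mathcal O(W)$ and $V(h)$ is finite over $U$, then $\tau(W,uh^l)^*=0$.*

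*(b) If $t\in A$ and $V(x-t)\cap W$ is a section $s$, then*
$$\tau(W,u\cdot(x-t))^*=\langle u(s)\rangle^*(\sigma^*)^N s^* .$$

*Proof.* (a) We first show that $[z^l]^*=0$. Let $a=\pm1$ and $j\ge2$. The homotopy $[az^{j-1}(z-\lambda)]$ joins $[az^j]$ to a correspondence supported on $\{0\}\sqcup\{1\}$. Its parts at $0$ and at $1$ are homotopic to $[-az^{j-1}]$ and $\langle a\rangle$, by the respective equations
$$az^{j-1}(\lambda z-1)\qquad\text{and}\qquad a(z-\lambda)\bigl(1+\lambda(z-\lambda)\bigr)^{j-1}.$$
Each equation is taken on the open set where its last factor is invertible, so the supports are $z=0$ and $z=\lambda$. Hence $[az^j]^*=\langle a\rangle^*+[-az^{j-1}]^*$. By induction, $[z^l]^*=l_\varepsilon^*=0$.

The correspondences $\tau(W,uh^l)\circ\sigma$ and $\tau(W,uh)\circ[z^l]$ differ only in their first two equations, which are $(z,uh^l)$ and $(z^l,uh)$. For a unit $\alpha$, the matrix
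$$R_\alpha=\begin{pmatrix}1&\lambda\alpha\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-\lambda/\alpha&1\end{pmatrix}\begin{pmatrix}1&\lambda\alpha\\0&1\end{pmatrix}\in\mathrm{SL}_2$$
is the identity at $\lambda=0$ and equals $\left(\begin{smallmatrix}0&\alpha\\-1/\alpha&0\end{smallmatrix}\right)$ at $\lambda=1$. Consider the pair of equations
$$R_{1/u}\begin{pmatrix}z'\\u\,h'^{\,l}\end{pmatrix},\qquad\text{where}\quad\begin{pmatrix}z'\\h'\end{pmatrix}=R_{-1}\begin{pmatrix}z\\h\end{pmatrix}.$$
Its zero set is $z=h=0$ for all $\lambda$, so it defines a framed homotopy. It equals $(z,uh^l)$ at $\lambda=0$ and $(z^l,uh)$ at $\lambda=1$. Therefore
$$\sigma^*\tau(W,uh^l)^*=[z^l]^*\tau(W,uh)^*=0,$$
and (F3) gives (a).

(b) The scheme
$$W'=\{(P,P',\lambda)\in W\times_UW\times\mathbb A^1:\ x(P')-t=\lambda\,(x(P)-t)\}$$
is étale over $W\times\mathbb A^1$ via $(P,\lambda)$, since this projection is a base change of $x$. On $W'\times\mathbb A^N$ take
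$$\text{coordinates }\bigl(x(P)-t+\lambda t,\ w+\lambda y(P)\bigr),\qquad\text{equations }\bigl(u(P')(x(P)-t),\ w\bigr),$$
and the map $P'$ to $C$. The support is $\{P=P'=s,\ w=0\}\cong\mathbb A^1_U$, so this is a framed homotopy.

At $\lambda=1$, the diagonal $P=P'$ is an open neighbourhood of the support, and there the data are those of $\tau(W,u\cdot(x-t))$. At $\lambda=0$ we have $P'=s$. The coordinates are then $(x-t,w)$, the equations are $(u(s)(x-t),w)$, and the map is $s$. This is $s\circ\sigma^N\circ\langle u(s)\rangle$. ∎

*Remark.* The introduction of [D] uses $\sum_{i=1}^{l}\langle(-1)^i\rangle$ for $l_\varepsilon$. With that convention, replace $[z^l]$, $uh$ and $R_{1/u}$ in the proof of (a) by $[-z^l]$, $-uh$ and $R_{-1/u}$.

## 4. Proof of Theorem B

We may replace $Y$ by an arbitrarily small affine open neighbourhood of $s$, or of $s'$. Indeed, given a closed set disjoint from $s$, choose a function $f$ that vanishes on it and has $f(s)=1$. Then $f(s')\in1+I$ is a unit, so $Y_f$ contains both sections.

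**Step 1: $Y=C=\operatorname{Spec}B$ has an étale map $x\colon C\to\mathbb A^1_U$.**

Translate $x$ so that $x(s)=0$, and put $t=x(s')\in I$. A section of a separated étale scheme is open and closed. So after shrinking $C$ we have $V(x)=s$ and $V(x-t)=s'$. By flatness, $x$ is a non-zero-divisor. By Lemma 1 we may shrink again so that $B$ is finite over $A[T]$, where $T=xe$ and $e=x^{d-1}/u$ is a non-zero-divisor.

Apply Lemma 2, and put $h=p+a$ and $v=1+c$. Equation (1) becomes
$$e\,(x-t)\,h^l=v\,(e\,x\,p^l+b).$$
The ring $B/eB$ is a quotient of $B/TB$, so it is finite over $A$. By (H1), $v$ is a unit in it. The displayed equation therefore gives $b=eb'$ for some $b'\in B$. Put
$$g_\lambda=xp^l+\lambda b'.$$
This divides $Tp^l+\lambda b$, so $V(g_\lambda)$ is finite over $\mathbb A^1_U$. Hence
$$\tau(C,g_0)^*=\tau(C,g_1)^*.\tag{3}$$
Cancelling $e$, we find
$$g_0=xp^l,\qquad v\,g_1=(x-t)h^l .$$

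We have $p(s)=1$, since $T(s)=0$ and $n$ is even. Both $h(s')$ and $v(s')$ lie in $1+I$, so they are units. Also $V(g_1)\subset C_v$ by (H1). The two supports therefore decompose, as sets, into
$$V(g_0)=s\sqcup V(p),\qquad V(g_1)=s'\sqcup\bigl(V(h)\cap C_v\bigr).$$
By (F1),
$$\begin{aligned}
\tau(C,g_0)^*&=\tau\bigl(C_p,\ p^l\cdot x\bigr)^*+\tau\bigl(C_x,\ x\cdot p^l\bigr)^*,\\
\tau(C,g_1)^*&=\tau\bigl(C_{vh},\ \tfrac{h^l}{v}\cdot(x-t)\bigr)^*+\tau\bigl(C_{v(x-t)},\ \tfrac{x-t}{v}\cdot h^l\bigr)^*.
\end{aligned}$$
In each line, Lemma 3(a) kills the second term and Lemma 3(b) computes the first. With $\alpha=h(s')^l/v(s')$, equation (3) becomes
$$(\sigma^*)^{N+1}s^*=\langle\alpha\rangle^*(\sigma^*)^N s'^*.\tag{4}$$

Precompose (4) with the pullback $F(U)\to F(C)$. Since $s$ and $s'$ are sections, we get $(\sigma^*)^{N+1}=\langle\alpha\rangle^*(\sigma^*)^N$ on $F(U)$. So (4) says that $(\sigma^*)^{N+1}(s^*-s'^*)=0$. By (F3), $s^*=s'^*$.

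**Step 2: the general case.**

The conormal module $J/J^2$ of $s$ is finite projective over $A$. Choose $L$ such that $J/J^2\oplus L$ is finite free. It suffices to treat the sections $(s,0)$ and $(s',0)$ of $Y\times_U\operatorname{Spec}\operatorname{Sym}L$. So we may assume that $J/J^2$ is free.

Lift a basis to $x_1,\dots,x_r\in J$. The map $(x_1,\dots,x_r)\colon Y\to\mathbb A^r_U$ is étale along $s$, so it is étale after shrinking $Y$. Put $t_i=x_i(s')\in I$. By (H2), for $0\le j\le r$ there is a unique section $s_j$ congruent to $s$ that lies over $(t_1,\dots,t_j,0,\dots,0)$. By uniqueness, $s_0=s$ and $s_r=s'$.

Both $s_{j-1}$ and $s_j$ lie on the affine curve
$$V(x_1-t_1,\ \dots,\ x_{j-1}-t_{j-1},\ x_{j+1},\ \dots,\ x_r),$$
which is étale over $\mathbb A^1_U$ via $x_j$. Step 1 gives $s_{j-1}^*=s_j^*$ for every $j$. ∎

## 5. Proofs of Theorem A and the Corollary

**Proof of Theorem A.** Write $U=X^h_Z=\operatorname{Spec}A=\varprojlim X_\alpha$, where $X_\alpha$ runs over the affine étale neighbourhoods of $Z$. Let $i\colon Z=\operatorname{Spec}A/I\to U$ be the inclusion. The pair $(A,I)$ is henselian, $A$ is noetherian [St, Tag 0AGV], and $l\in A^\times$ by (H1).

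We first construct a retraction $\rho\colon U\to Z$. Embed $X$ in $\mathbb A^n_k$. Since $Z$ is affine, its tangent bundle has a complement $\mathcal N$ in the trivial bundle $Z\times\mathbb A^n$. The map $\mathcal N\to\mathbb A^n$, $(z,\nu)\mapsto z+\nu$, is étale along the zero section. By (H2), the map $U\to\mathbb A^n$ lifts to a map $U\to\mathcal N$ extending the zero section. Projecting to $Z$ gives $\rho$ with $\rho i=\mathrm{id}$. Thus $i^*\rho^*=\mathrm{id}$.

Next we extend $F$ to smooth $U$-schemes by continuity. Such a scheme $Y$ comes from a smooth $X_\alpha$-scheme $Y_\alpha$, and we put
$$F(Y)=\varinjlim_\beta F(Y_\alpha\times_{X_\alpha}X_\beta).$$
Framed correspondences over $U$, equalities between them, and decompositions of their supports are finitely presented data. They therefore descend to some $X_\beta$ [EGA, §8 and 17.7.8]. So this extension is a framed presheaf over $A$ satisfying (F1)–(F4).

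Let $\pi_\alpha\colon U\to X_\alpha$ be the projection. The maps $\pi_\alpha$ and $\pi_\alpha i\rho$ agree on $Z$. Their graphs are therefore congruent sections of the smooth affine $U$-scheme $X_\alpha\times_kU$. By Theorem B,
$$\pi_\alpha^*=\rho^*i^*\pi_\alpha^*\colon F(X_\alpha)\to F(U).$$
Every element of $F(U)$ comes from some $F(X_\alpha)$, so $\rho^*i^*=\mathrm{id}$. ∎

**Proof of the Corollary.** For part 2, let $m\geq1$ be invertible in $k$ and kill $F$. If $\operatorname{char}k\ne2$, then $(2m)_\varepsilon=m\cdot2_\varepsilon$ kills $F$. If $\operatorname{char}k=2$, then $m_\varepsilon=m\sigma$ kills $F$. In both cases Theorem A applies.

For part 1 we use two standard facts.

- Voevodsky's collapse construction extends $\Sigma^\infty_+$ to a functor from framed correspondences to $\mathbf{SH}(k)$. This functor is additive in disjoint supports, sends $\sigma$ to the identity, and sends $\langle-1\rangle$ to multiplication by $\langle-1\rangle$ ([V], [GP], [AD, §7]).
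- Morel's theorem identifies $[\mathbb S,\mathbb S]_{\mathbf{SH}(k)}$ with $\mathrm{GW}(k)$ ([M]; see [Ho, §1] for imperfect fields).

By the first fact, an additive functor on $\mathbf{SH}(k)$ gives a framed presheaf satisfying (F1)–(F3). It remains to show that $\phi$ divides some $l_\varepsilon$ in $\mathrm{GW}(k)$ with $l$ invertible in $k$. This reduction is credited in [D] to Ananyevskiy and Bachmann.

Let $r$ be the rank of $\phi$. Changing the sign of $\phi$, we may assume $r>0$. The group $\mathrm{GW}(k)$ is generated by the classes $\langle a\rangle$, which satisfy $\langle a\rangle^2=1$ and $\langle a\rangle\cdot2_\varepsilon=2_\varepsilon$. Hence $\phi\cdot2_\varepsilon=(2r)_\varepsilon$, which settles the case $\operatorname{char}k\ne2$.

If $\operatorname{char}k=2$, then $2_\varepsilon=2$. So each $\langle a\rangle-1$ is killed by $2$ and has square zero. Since $\phi-r$ is an integral combination of these elements, $\phi^2=r^2=(r^2)_\varepsilon$. ∎
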